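# Vacuum misalignment along the custodial triplet beyond leading order in the SU(5)/SO(5) composite Higgs model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In SU(5)/SO(5) composite Higgs models, the top couplings tend to generate a tadpole for a custodial triplet. A few top embeddings are known to avoid it at leading order. We solve this selection problem for the full one-loop top potential, to all orders in the pre-Yukawa couplings and in $v/f$, for arbitrary superpositions of top partners with up to two SU(5) indices. The tadpole vanishes for generic strong dynamics if and only if the top mass comes from adjoint spurions lying in opposite SO(5) components. Two of the three models previously identified as viable fail this test, and we give their tadpole in closed form. We then show that electroweak running violates the surviving condition at a calculable rate, so that no embedding in this class is radiatively stable. For arbitrary SU(5) representations we exhibit an allowed operator containing the tadpole. In the adjoint model, the leading-logarithmic triplet expectation value is harmless for the $\rho$ parameter but changes the decays of the doubly charged scalar.

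## 1 Introduction

The coset SU(5)/SO(5) gives one of the simplest models in which the Higgs is a pseudo-Nambu-Goldstone boson (pNGB) [1]. With partial compositeness [2], it is realised by seven of the minimal gauge-fermion theories [3,4]. Its pNGBs include electroweak triplets. The top couplings generically produce a tadpole for the neutral CP-even triplet state $\eta_3^0$, and hence a tree-level correction to the $\rho$ parameter [3,5,6].

Agugliaro, Cacciapaglia, Deandrea and De Curtis [7] classified the leading-order (LO) operators for top partners in two-index representations. Requiring a vanishing tadpole and a stable vacuum, they selected three models: $D_L$–$D_R$, $A_L$–$D_R$ and $D_L$–$S_R$. Here $D$, $A$ and $S$ denote the adjoint, antisymmetric and symmetric embeddings. They went beyond LO for $A_L$–$A_R$, where a tadpole appears and must be tuned away.

Earlier, Ferretti [3] had noted an accidental parity $P_\pi$ that reverses all pNGBs except the Higgs. It is broken by the Wess-Zumino-Witten (WZW) term, and spurions that respect it do not induce the tadpole. Golterman and Shamir [6] derived the LO potential for general superpositions of representations. Later studies assume a vanishing triplet vacuum expectation value (VEV) [8,9].

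We ask which of these selections survive beyond LO, and obtain three results.

1. We give necessary and sufficient conditions for the resummed one-loop top potential to have no tadpole. Of the three models of [7], only $D_L$–$D_R$ satisfies them. Sufficiency is essentially the parity argument of [3]; the new content is the converse.
2. Electroweak running violates these conditions. Thus no embedding in the minimal gauge-fermion theories is free of the tadpole without tuning.
3. For any SU(5) representation, the symmetries allow a tadpole of second order in the left-handed pre-Yukawa and in the weak coupling.

Sections 2 and 3 set up the model and the potential. Section 4 proves the first result and Section 5 the other two. Section 6 estimates the consequences for the LHC, and Section 7 concludes. The traces are evaluated in Appendix A.

## 2 Description of the model

### 2.1 Neutral CP-even vacua

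We use the basis $(e_+,e_u,e_d,e_-,e_s)$ for the fundamental of SU(5). The pairs $(e_+,e_u)$ and $(e_d,e_-)$ are weak doublets with hypercharge $+\frac12$ and $-\frac12$, and $e_s$ is a singlet. Define

$$\tau=2T_R^3=\mathrm{diag}(1,1,-1,-1,0),\qquad P_s=e_se_s^T,$$
$$E=e_+e_-^T+e_-e_+^T-e_ue_d^T-e_de_u^T .$$

The pNGB matrix is symmetric and unitary, and transforms as $\Sigma\to U\Sigma U^T$. We rephase $e_s$ by a factor $i$ relative to [7]. The electroweak-preserving vacuum is then $\Sigma_0=E-P_s$, and CP acts as $\Sigma\to\Sigma^*$.

We assume that CP is conserved. Tadpoles for charged or CP-odd fields then vanish, and it suffices to consider real, charge-preserving $\Sigma$. A real symmetric unitary matrix squares to one. On the component containing $\Sigma_0$, therefore,

$$\Sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix}_{+-}\oplus\ \big(2nn^T-1\big)_{uds},$$
$$n_u=\frac{z+x}{\sqrt2},\qquad n_d=\frac{z-x}{\sqrt2},\qquad n_s=y, \tag{2.1}$$

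with $x^2+y^2+z^2=1$. The kinetic term $\frac{f^2}{16}\mathrm{Tr}\,|\partial\Sigma|^2$ becomes $\frac{f^2}{2}(\partial n)^2$.

The Higgs vacua form the equator $(x,y,z)=(\cos\theta,\sin\theta,0)$, with $v=f\sin\theta$. The triplet is $\eta_3^0=fz$, and $P_\pi$ acts as $z\to-z$. By the tadpole we mean $\partial_zV$ on the equator.

The gauge boson masses are

$$m_W^2=\tfrac14g^2f^2(y^2+2z^2),\qquad m_Z^2=\tfrac14(g^2+g'^2)f^2(y^2+4x^2z^2),$$

in agreement with the general vacuum of [7]. For $|z|\ll\sin\theta$,

$$\delta\rho=-2\cos2\theta\,\frac{z^2}{\sin^2\theta}. \tag{2.2}$$

### 2.2 Fermion partial compositeness

As in [7], the top partners carry $X=2/3$, with $Y=T_R^3+X$. They are three-fermion operators built from an electroweak hyperfermion $\psi$ and a coloured one $\chi$. In each minimal theory they are either of type $\psi\chi\chi$, in the $\mathbf 5$ or $\bar{\mathbf 5}$, or of type $\psi\psi\chi$ [3,4]. The second type contains at most one operator in each of the representations $A$, $S$, their conjugates $A^c$, $S^c$, the adjoint $D$ and the singlet $N$ [6]. We allow all of these couplings at once.

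Let $q=e_d$ for $t_L$ and $q=e_-$ for $b_L$. Set $\tilde q=\Sigma_0q$, which equals $-e_u$ and $e_+$ respectively. The left-handed spurions are

$$A_L=\lambda_A(qe_s^T-e_sq^T),\qquad A^c_L=\lambda_{A^c}(\tilde qe_s^T-e_s\tilde q^T),$$
$$S_L=\lambda_S(qe_s^T+e_sq^T),\qquad S^c_L=\lambda_{S^c}(\tilde qe_s^T+e_s\tilde q^T),$$
$$D_L=a_1\,qe_s^T+a_2\,e_s\tilde q^T. \tag{2.3}$$

The right-handed spurions are

$$A_R=\lambda'_A\,\tau E,\qquad A_R^c=\lambda'_{A^c}\,\tau E,$$
$$S_R=w_1E+w_2P_s,\qquad S_R^c=\bar w_1E+\bar w_2P_s,$$
$$D_R=\kappa\,\tau+r\,(P_s-\tfrac15),\qquad N_R=\lambda'_N\,\mathbb 1 . \tag{2.4}$$

All coefficients are real. Under SO(5), $D_L$ lies in the $\mathbf{10}$ for $a_1=a_2$ and in the $\mathbf{14}$ for $a_1=-a_2$. Likewise $D_R$ lies in the $\mathbf{10}$ for $r=0$ and in the $\mathbf{14}$ for $\kappa=0$. In terms of the angles of [7],

$$a_{1,2}\propto\cos\alpha\pm\sin\alpha,\qquad (\kappa,r)\propto(\cos\beta,-\sqrt5\sin\beta).$$

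For partners in the $\mathbf 5$ or $\bar{\mathbf 5}$, the left-handed spurions are $q$ or $\tilde q$, and the right-handed one is $e_s$.

## 3 General form of the top mass term and pNGB potential

### 3.1 The one-loop potential

Each two-index spurion defines a matrix $Y$ transforming as $Y\to UYU^\dagger$. We take $Y=A\Sigma^\dagger$, $S\Sigma^\dagger$, $\Sigma A^c$, $\Sigma S^c$, $D$ or $N$. With the involution $\mathcal TY=\Sigma Y^T\Sigma^\dagger$, the projectors onto SO(5) components are

$$\mathcal P_{1}Y=\tfrac15(\mathrm{Tr}\,Y)\mathbb 1,\qquad \mathcal P_{10}=\tfrac12(1-\mathcal T),\qquad \mathcal P_{14}=\tfrac12(1+\mathcal T)-\mathcal P_1 .$$

By Schur's lemma, the two-point functions of the strong sector give

$$\Pi=\sum_{k,i,j}F^k_{ij}(p)\,\mathrm{Tr}\big[(\mathcal P_kY_i)^T\,\mathcal P_kY_j\big],\qquad M=\sum_{k,i,j}K^k_{ij}(p)\,\mathrm{Tr}\big[\mathcal P_kY^L_i\;\mathcal P_kY^R_j\big]. \tag{3.1}$$

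Here $i,j$ label the partner operators and $k=1,10,14$. The form factors $F$ and $K$ are real by CP. The first expression gives the kinetic terms $\Pi_t,\Pi_b,\Pi_R$ of $t_L,b_L,t_R$, and the second gives the top mass term.

Write $Z=1+\Pi$, which is positive at Euclidean momenta in the absence of ghosts. The quark loop is [10]

$$V=-2N_c\int\!\frac{d^4p}{(2\pi)^4}\left[\ln Z_t+\ln Z_b+\ln Z_R+\ln\!\Big(1+\frac{M^2}{p^2Z_tZ_R}\Big)\right]. \tag{3.2}$$

A $\Sigma$-independent regulator is understood. This expression contains all orders in the pre-Yukawas. It omits the connected four-point and higher functions of the strong sector, which first enter at two elementary loops.

We call an embedding **protected** if the top is massive and the tadpole of (3.2) vanishes

- for every $\theta$,
- for independent overall rescalings of the left- and right-handed couplings, and
- for all values of the form factors.

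This is the criterion of [7] extended beyond LO: no cancellation between unrelated coefficients is allowed.

For the necessity proof we need only form factors of the type (fixed function of $p$) × (constant matrix), with the matrices ranging over an open set. We may take $K$ symmetric and the same $F$ for both chiralities, as happens when the two sets of partners belong to one multiplet of the colour sector. No symmetry relates the form factors of $S$ to those of $S^c$, or those of $A$ to those of $A^c$. These operators have different constituents, such as $\psi\psi\chi$ and $\bar\psi\bar\psi\chi$.

### 3.2 Kinetic terms

For $S_L$ and $S_L^c$, the diagonal terms in (3.1) depend on $\Sigma$ only through $(F^1-F^{14})(\mathrm{Tr}\,Y)^2$. The trace vanishes for $b_L$. For $t_L$ it is

$$\mathrm{Tr}\,(S_L\Sigma)=4\lambda_S\,n_dy,\qquad \mathrm{Tr}\,(\Sigma S_L^c)=-4\lambda_{S^c}\,n_uy. \tag{3.3}$$

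For $A$ and $A^c$ the diagonal terms are constant.

For the adjoint, the $\Sigma$-dependent part is $\frac12(F^{14}-F^{10})\,\Omega$, where $\Omega=\mathrm{Tr}[D^T\Sigma D^T\Sigma]$. We find

$$\Omega_t=2(a_1^2+a_2^2)\,y^2(1-y^2)-4(a_1^2-a_2^2)\,xy^2z+2a_1a_2(x^2-z^2)(2y^2-1),$$
$$\Omega_b=2a_1a_2(2y^2-1),$$
$$\Omega_R=4\kappa^2(y^2+4x^2z^2)+16\kappa r\,xy^2z+r^2(2y^2-1)^2+\text{const}. \tag{3.4}$$

These expressions reproduce the adjoint coefficients and the LO adjoint tadpole of [7].

### 3.3 Top mass

We will need $M$ only for $\lambda_S=\lambda_{S^c}=0$. Each independent entry of $K$ then multiplies one of the functions below, and all other pairs give zero.

| Pair | Function |
|---|---|
| $AA$ | $4\lambda_A\lambda'_A\;n_uy$ |
| $A^cA^c$ | $4\lambda_{A^c}\lambda'_{A^c}\;n_dy$ |
| $AD$ | $2[a_2\lambda'_A-(\kappa+r)\lambda_A]\;n_dy$ |
| $A^cD$ | $2[(\kappa-r)\lambda_{A^c}-a_1\lambda'_{A^c}]\;n_uy$ |
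| $SD$ | $2(a_1w_2+a_2w_1)\;n_dy$ |
| $S^cD$ | $-2(a_1\bar w_1+a_2\bar w_2)\;n_uy$ |
| $DD$ | $M_{DD}$ |

The last function multiplies $\frac12(K^{14}_{DD}-K^{10}_{DD})$ and equals

$$M_{DD}=2y\Big\{\kappa(a_1n_d+a_2n_u)+\big[4\kappa xz+r(2y^2-1)\big](a_1n_d-a_2n_u)\Big\}. \tag{3.5}$$

When each adjoint spurion lies in a single SO(5) component, this reduces to

| $M_{DD}/(2\sqrt2\,a_1)$ | $\kappa=0$ | $r=0$ |
|---|---|---|
| $a_1=a_2$ | $-r\,xy\,(2y^2-1)$ | $\kappa\,yz\,(1-4x^2)$ |
| $a_1=-a_2$ | $r\,yz\,(2y^2-1)$ | $\kappa\,xy\,(4z^2-1)$ |

For partners in the $\mathbf 5$ and $\bar{\mathbf 5}$, the mass functions are $q^T\Sigma e_s=2n_dy$ and $\tilde q^T\Sigma e_s=-2n_uy$. The mixed pairs vanish.

## 4 Embeddings without a triplet tadpole

### 4.1 Classification

**Result 1.** *No embedding in the $\mathbf 5$ and $\bar{\mathbf 5}$ is protected. A two-index embedding (2.3)–(2.4) is protected if and only if*

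$$\lambda_A=\lambda_{A^c}=\lambda_S=\lambda_{S^c}=\lambda'_A=\lambda'_{A^c}=0$$

*and one of the following holds:*

- **(I)** $a_1=a_2\neq0$, $\ \kappa=0$, $\ r\neq0$, $\ w_2=-w_1$, $\ \bar w_2=-\bar w_1$;
- **(II)** $a_1=-a_2\neq0$, $\ r=0$, $\ \kappa\neq0$, $\ w_2=w_1$, $\ \bar w_2=\bar w_1$.

*The couplings $w_1,\bar w_1,\lambda'_N$ are arbitrary and do not contribute to $M$. In both cases the whole potential (3.2) is even in $z$.*

*Necessity.* The two chiralities can be rescaled independently. The tadpoles of

$$\int(\Pi_t+\Pi_b),\qquad\int\Pi_R,\qquad\int M^2/p^2$$

must therefore vanish separately, since these are the leading left-handed, right-handed and mixed terms of (3.2).

The first two integrals are linear in the independent entries of $F$, so each entry must be tadpole-free. Equations (3.3) and (3.4) give

$$\lambda_S=\lambda_{S^c}=0,\qquad a_1^2=a_2^2,\qquad\kappa r=0. \tag{4.1}$$

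The third integral requires $M\,\partial_zM=0$ on the equator. Both factors are analytic in $\theta$ and in the entries of $K$, so one of them vanishes identically. The top is massive, hence $\partial_zM=0$ on the equator for every $K$.

Now $\partial_z(n_uy)=\partial_z(n_dy)=y/\sqrt2\neq0$. The coefficients in the first six rows of the first table in Section 3.3 must therefore vanish. The same argument removes all mass terms for partners in the $\mathbf 5$ and $\bar{\mathbf 5}$, however many operators there are. This proves the first claim.

The top mass must thus come from $M_{DD}$. By (4.1) and the second table, $M_{DD}$ is nonzero on the equator only for the values of $(a_1,a_2,\kappa,r)$ in (I) and (II). In both cases $a_1$, $a_2$ and $\kappa\pm r$ are nonzero.

The $AA$ and $AD$ rows then read

$$\lambda_A\lambda'_A=0,\qquad a_2\lambda'_A=(\kappa+r)\lambda_A,$$

which force $\lambda_A=\lambda_A'=0$. The conjugate rows likewise give $\lambda_{A^c}=\lambda'_{A^c}=0$. The $SD$ and $S^cD$ rows give the stated conditions on $w_i$ and $\bar w_i$.

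*Sufficiency.* In cases (I) and (II), $\Pi_t$ and $\Pi_b$ are even in $z$ by (3.4), and $M$ is even by the second table. It remains to check $\Pi_R$, including the interference between representations.

The orthogonal matrix $R=E+P_s$ satisfies

$$R\,\Sigma(x,y,z)\,R=\Sigma(x,y,-z).$$

It commutes with $E$ and $P_s$ and anticommutes with $\tau$. Every term of $\Pi_R$ that is not linear in $\tau$ is therefore even in $z$.

Terms linear in $\tau$ occur only in case (II). They are proportional to $\mathrm{Tr}\,\tau$ or to $\mathrm{Tr}[\tau E\Sigma]$. Both vanish, the latter because $\tau E$ is antisymmetric and $\Sigma$ is symmetric. Hence $V$ is even in $z$. ∎

The LO gauge and hyperfermion-mass potentials are also even in $z$, so including them does not change the result.

Case (I) contains the adjoint model of [3,7]. Case (II) was set aside in [7] because its LO potential has no $\sin^4\theta$ term. That term does appear in (3.2) at fourth order. With only adjoint couplings, each $\Pi$ is linear in $\sin^2\theta$ and $M^2\propto\sin^2\theta\cos^2\theta$, so its coefficient is positive. We do not study the rest of the spectrum in this case.

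### 4.2 The cases with only one adjoint

Consider $A_L$–$D_R$ and $D_L$–$S_R$, with the LO conditions (4.1) imposed. All three $Z$ factors are even in $z$, while $M\propto n_dy$. On the equator, $\partial_z\ln M=-1/\cos\theta$. Differentiating (3.2) with $N_c=3$ gives, to all orders in the pre-Yukawas,

$$\partial_zV=\frac{3\,m_t^2m_*^2}{4\pi^2\cos\theta},\qquad m_t^2m_*^2\equiv\int_0^\infty\!dp^2\,\frac{p^2\,m^2(p)}{p^2+m^2(p)}, \tag{4.2}$$

where $m^2(p)=M^2/(Z_tZ_R)$ and $m_t=m(0)$. The conjugate representations give the opposite sign.

The integrand is non-negative. No choice of form factors can therefore cancel this tadpole while leaving the top massive. The scale $m_*$ measures the top-partner mass: for $m(p)=m_t/(1+p^2/m_T^2)$ with $m_T\gg m_t$, one has $m_*\simeq m_T$.

Let $m_3$ be the mass of $\eta_3^0$. To first order, $z=-\partial_zV/(f^2m_3^2)$, and (2.2) gives

$$\delta\rho=-2\cos2\theta\,\tan^2\theta\left(\frac{3m_t^2}{4\pi^2v^2}\,\frac{m_*^2}{m_3^2}\right)^2. \tag{4.3}$$

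For $\theta=0.1$ and a running mass $m_t=150$ GeV, this is $-1.6\times10^{-5}(m_*/m_3)^4$. Applying the bound $\delta\rho>-10^{-3}$ used in [7] to this contribution requires

$$m_3>0.35\,m_* .$$

The benchmark masses $m_3=538$ and $783$ GeV of [7] then need $m_*<1.5$ and $2.2$ TeV. Both limits lie below $f\simeq2.5$ TeV.

## 5 Beyond the top loop

### 5.1 Running of the adjoint embedding

Both protected cases require $|a_1|=|a_2|$. In the underlying theory, $a_1$ and $a_2$ multiply different four-fermion operators. Let $\psi_\pm$ be the doublets with $Y=\pm\frac12$ and $\psi_s$ the singlet. Contracting $D_L$ with $\psi\bar\psi\bar\chi$ gives

$$\mathcal L\supset a_1\,(q_L\psi_s)(\bar\psi_-\bar\chi)+a_2\,(q_L\psi_+)(\bar\psi_s\bar\chi). \tag{5.1}$$

Parentheses denote Lorentz scalars, and $\bar\chi$ has $Y=-2/3$.

**Result 2.** *At one loop in the gauge couplings,*

$$16\pi^2\,\frac{d}{d\ln\mu}\ln\left|\frac{a_1}{a_2}\right|=\frac{9g^2-5g'^2}{2}. \tag{5.2}$$

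*The right-hand side is positive for $\sin^2\theta_W<9/14$. The conditions of Result 1 can therefore hold at no more than one scale.*

*Derivation.* Consider an operator $(\phi_1\phi_2)(\bar\phi_3\bar\phi_4)$ with coefficient $C$, and a gauge factor with coupling $g$ and generators $T_i$ acting on the four legs. In Feynman gauge, $(16\pi^2/g^2)\,d\ln C/d\ln\mu$ receives two kinds of contribution:

- $\omega\,T_i^2$ from each leg, with a universal constant $\omega$;
- $k\,T_i\cdot T_j$ from each exchange, where $k$ depends only on the Lorentz representation of the pair.

A pair of opposite chirality forms a vector, and current conservation fixes $k=2\omega$. A pair of equal chirality here forms a scalar. The standard mass running, $16\pi^2\,d\ln m/d\ln\mu=-6g^2T^2$, fixes $k=2\omega+6$.

The terms proportional to $\omega$ add up to $\omega(\sum_iT_i)^2=0$. Thus

$$16\pi^2\frac{d\ln C}{d\ln\mu}=6\sum_{\text{gauge factors}}g^2\,(T_1\cdot T_2+T_3\cdot T_4). \tag{5.3}$$

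There are no penguin contributions. Closing the $\psi$ line would require a hypercolour singlet made of $q_L$, $\bar\chi$ and one field strength, but $\chi$ is neither a hypercolour singlet nor an adjoint. Gauge interactions preserve the numbers of $\psi$ and $\chi$, so the operators $A,S,A^c,S^c$ do not mix with (5.1).

The hypercolour term in (5.3) is $\gamma_0=-3C_\chi g_{\rm HC}^2$, with $C_\chi$ the Casimir of $\chi$. It is common to both operators and agrees with [11]. The QCD term vanishes.

For $a_1$, the only electroweak contribution comes from the hypercharges of $\bar\psi_-$ and $\bar\chi$. For $a_2$, the pair $q_L\psi_+$ is a weak singlet, so $T_1\cdot T_2=-\frac34$, and its hypercharges are $\frac16$ and $\frac12$. Hence

$$16\pi^2\frac{d\ln a_1}{d\ln\mu}=\gamma_0+6\left(\tfrac12\right)\left(-\tfrac23\right)g'^2=\gamma_0-2g'^2,$$
$$16\pi^2\frac{d\ln a_2}{d\ln\mu}=\gamma_0-\tfrac92g^2+\tfrac12g'^2 .$$

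Subtracting gives (5.2). ∎

The same formula applies to the right-handed coupling. For a flavour $\psi_i$ of hypercharge $Y_i$, each pair contributes $-\frac23Y_i$ to the hypercharge factor in (5.3). There is no SU(2) term. Therefore

$$16\pi^2\frac{d}{d\ln\mu}(D_R+N_R)=(\gamma_0-4g'^2\tau)(D_R+N_R). \tag{5.4}$$

The physical tadpole does not depend on $\mu$. By (5.2), the LO tadpole in (3.4) does, whenever the LO adjoint coefficient is nonzero. The tadpole coefficient at second order in both $g$ and the left-handed coupling must compensate this dependence, so it cannot vanish identically.

Combining Results 1 and 2, **no top embedding in these theories has a radiatively stable vanishing tadpole**. The parity $P_\pi$ is already broken by the chiral electroweak charges of the quarks, independently of the WZW term.

### 5.2 Arbitrary representations

**Result 3.** *Let $q_L$ couple to operators in any finite-dimensional representation of SU(5), with any charge $X$. Then the symmetries allow a potential term containing the tadpole, of second order in both this coupling and $g$.*

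*Proof.* Let $\phi_t,\phi_b$ be the spurion vectors, $t^A$ the generators in their representation and $T^A$ those in the fundamental. Define the adjoint spurion

$$\mathcal J=\sum_{i=t,b}\sum_A(\phi_i^\dagger t^A\phi_i)\,T^A .$$

It commutes with the electroweak group, so $\mathcal J=\kappa_J\tau+r_J(P_s-\frac15)$.

The coefficient $\kappa_J$ is proportional to $\mathrm{Tr}[\mathcal JT_R^3]$. This is in turn proportional to $\sum_i|\phi_i|^2$ times the $T_R^3$ eigenvalue of the spurion. The sum $T_L^3+T_R^3$ is an integer on the fundamental, and therefore on every representation. A weak doublet thus has half-odd $T_R^3$, and $\kappa_J\neq0$.

Using $T_L^aT_L^a=\frac34(1-P_s)$, we find

$$g^2\,\mathrm{Tr}\big[\mathcal J\,\Sigma\,(T_L^aT_L^a)^T\Sigma^\dagger\big]=\text{const}-\tfrac34g^2\big[8\kappa_J\,xy^2z+r_J(2y^2-1)^2\big]. \tag{5.5}$$

The operator is invariant under the spurionic SU(5), the Standard Model gauge group, the symmetries of the $\chi$ sector, all fermion rephasings and CP. Its tadpole is nonzero. ∎

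Result 3 excludes protection by symmetry, but does not compute the coefficient. For the adjoint, Result 2 supplies its logarithmic part.

A tadpole is also allowed with the gauge couplings switched off. The matrix $\sum_{t,b}D_LD_L^T$ has the form (2.4) of $D_R+N_R$, with $\kappa=-a_1^2/2$ and $r=2a_2^2-a_1^2/2$. Inserting it in $\Omega_R$ gives a nonzero tadpole even at $a_1^2=a_2^2$. By Result 1, this quartic contribution can only come from a connected four-point function.

## 6 LHC phenomenology

The numbers in this section are leading-logarithmic estimates. They omit the non-logarithmic terms and the four-point contribution just discussed. Also, strong hypercolour corrections can change the coefficient in (5.2).

### 6.1 Triplet VEV in the adjoint model

Take the model of [7]: case (I), with only adjoint couplings and no hyperfermion masses. Impose this embedding at the scale $\Lambda_F$ where the four-fermion operators are generated. Let $L=\ln(\Lambda_F/\Lambda)$, with $\Lambda$ the confinement scale. To first order, (5.2) and (5.4) give at $\Lambda$

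$$\epsilon\equiv\frac{a_1^2-a_2^2}{a_1^2+a_2^2}=-\frac{9g^2-5g'^2}{32\pi^2}L,\qquad\frac\kappa r=-\frac45\,\frac{g'^2}{16\pi^2}L . \tag{6.1}$$

With $G=3g^2+g'^2$, the LO potential is

$$\frac V{f^4}=c_L\frac{\Omega_t+\Omega_b}{a_1^2+a_2^2}+c_R\frac{\Omega_R}{r^2}+C_g\big[Gy^2+4g^2z^2+4(g^2+g'^2)x^2z^2\big],$$

where $C_g$ is the gauge coefficient of [7]. For $\epsilon=\kappa=0$, the minimum condition and the Higgs mass fix

$$c_L=\frac{m_h^2\cos2\theta}{24v^2\cos^2\theta}-\frac{C_gG}3,\qquad c_R=c_L+\frac{m_h^2}{32v^2\cos^2\theta}.$$

The triplet mass is

$$m_3^2=f^2\Big\{4c_L\cos2\theta+8C_g\big[g^2+(g^2+g'^2)\cos^2\theta\big]\Big\}.$$

These relations agree with [7]. The tadpole in (3.4) shifts the vacuum by

$$z=\cos\theta\sin^2\theta\;\frac{f^2}{m_3^2}\Big(4c_L\epsilon-16c_R\frac\kappa r\Big).$$

Define $\xi=8C_gGv^2/m_h^2$. At small $\theta$,

$$\frac z{\sin^2\theta}=-\frac L{16\pi^2}\;\frac{\frac12(9g^2-5g'^2)(1-\xi)-\frac45g'^2(7-4\xi)}{1+\xi\,(3+2g'^2/G)} . \tag{6.2}$$

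The strong dynamics enters only through $C_g$, which also fixes the spectrum.

### 6.2 Decays of the doubly charged scalar

The triplet VEV generates the vertex (Appendix A)

$$-\frac{i}{\sqrt2}\,g^2f\,xz\;\eta_5^{--}W^+_\mu W^{+\mu}+\text{h.c.} \tag{6.3}$$

For a mass $m\gg m_W$, its width is $(fxz)^2m^3/(4\pi v^4)$.

The WZW vertex is $c\,\eta_5^{--}W^+_{\mu\nu}\tilde W^{+\mu\nu}$, with $|c|=g^2d_\psi\sin^2\theta/(48\sqrt2\pi^2f)$ [8]. Here $d_\psi=8$ or $16$ is the hypercolour dimension of $\psi$ in the two theories with adjoint partners. Its width is $c^2m^3/(4\pi)$. The ratio of the two widths is

$$\mathcal R=\left(\frac{48\sqrt2\,\pi^2\,z\cos\theta}{g^2d_\psi\sin^4\theta}\right)^2. \tag{6.4}$$

For $g^2=0.40$, $g'^2=0.13$, $\theta=0.1$ and $d_\psi=8$, the two benchmarks of [7] give

| $C_g$ | $z/\sin^2\theta$ | Triplet VEV (magnitude) | $\mathcal R$ |
|---|---|---|---|
| 0.001 | $-3.9\times10^{-3}L$ | $0.1\,L$ GeV | $7\times10^3L^2$ |
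| 0.01 | $-8.5\times10^{-4}L$ | $0.02\,L$ GeV | $3\times10^2L^2$ |

The numerator of (6.2) has an accidental zero near $C_g\simeq0.017$.

A separation $\Lambda_F/\Lambda=10^3$ corresponds to $L\simeq7$. Then $|\delta\rho|\lesssim2\times10^{-5}$, which is negligible. However, $\mathcal R$ exceeds $10^3$ at both benchmarks, for either value of $d_\psi$.

At $C_g=0.01$, Ref. [7] finds a $W^+W^+$ branching ratio of 0.003, with the rest going to photon-rich cascades. An enhancement of this size reverses that hierarchy. Barring cancellations against the omitted terms, the doubly charged state decays mainly to $W^+W^+$ at this benchmark too. Loop-induced decays into this channel were discussed for a different top sector in [12].

## 7 Conclusions and outlook

We determined all CP-conserving top embeddings, with at most two SU(5) indices and $X=2/3$, for which the resummed one-loop potential has no triplet tadpole. The top mass must come from adjoint spurions in opposite SO(5) components. The models $A_L$–$D_R$ and $D_L$–$S_R$, which pass the LO test, have the sign-definite tadpole (4.2). It relates the triplet mass to the top-partner scale through the $\rho$ parameter.

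The surviving embeddings are not stable under electroweak running. For any representation, moreover, the symmetries allow a tadpole operator. A vanishing triplet VEV is thus an approximation in all of these models. In the adjoint model, our estimates show that it is adequate for the $\rho$ parameter but not for decay rates that otherwise proceed through the anomaly.

Two questions remain open. One is the extension of the one-loop classification to representations with more than two indices. The other is the non-logarithmic part of the tadpole in the adjoint model, which requires non-perturbative correlators of the top partners.

## A Details of the model

All traces follow from $\Sigma_{+-}=1$ and $\Sigma_{ij}=2n_in_j-\delta_{ij}$ for $i,j\in\{u,d,s\}$. We also use

$$n^T\tau n=2xz,\qquad 2n_un_d=z^2-x^2,\qquad \Sigma e_s=2yn-e_s .$$

**Kinetic terms.** For the left-handed adjoint,

$$\Omega=a_1^2(q^T\Sigma e_s)^2+a_2^2(\tilde q^T\Sigma e_s)^2+2a_1a_2\,(q^T\Sigma\tilde q)\,\Sigma_{ss}.$$

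For the right-handed one,

$$\mathrm{Tr}[\tau\Sigma\tau\Sigma]=4(y^2-1+4x^2z^2),\qquad e_s^T\Sigma\tau\Sigma e_s=8xy^2z .$$

These give (3.4) and (5.5).

**Mass terms.** On the neutral subspace, $\tau E=e_de_u^T-e_ue_d^T$. With the overall couplings $\lambda,\lambda'$ set to one, the $t_L$ components give

$$\mathrm{Tr}[A_L\Sigma A_R\Sigma]=2(\Sigma_{sd}\Sigma_{ud}-\Sigma_{su}\Sigma_{dd})=4n_uy,$$
$$\mathrm{Tr}[\Sigma A^c_L\Sigma A^c_R]=2(\Sigma_{su}\Sigma_{ud}-\Sigma_{sd}\Sigma_{uu})=4n_dy,$$
$$\mathrm{Tr}[A_L\Sigma D_R]=-(\kappa+r)\Sigma_{ds},\qquad\mathrm{Tr}[D_LA_R\Sigma]=a_2\Sigma_{ds},$$
$$\mathrm{Tr}[\Sigma A_L^cD_R]=(\kappa-r)\Sigma_{us},\qquad\mathrm{Tr}[D_L\Sigma A^c_R]=-a_1\Sigma_{us},$$
$$\mathrm{Tr}[D_LS_R\Sigma]=(a_1w_2+a_2w_1)\Sigma_{ds},\qquad\mathrm{Tr}[D_L\Sigma S^c_R]=-(a_1\bar w_1+a_2\bar w_2)\Sigma_{us}.$$

The pair $AA^c$ gives a $\Sigma$-independent trace, which vanishes. The pairs of $A^{(c)}$ with $S^{(c)}$ or $N$, and of $D$ with $N$, share no SO(5) component.

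For two adjoints, $\mathrm{Tr}[D_LD_R]=0$ and

$$M_{DD}=\mathrm{Tr}[\Sigma D_L^T\Sigma D_R]=(a_1e_d-a_2e_u)^T\Sigma D_R\Sigma e_s .$$

Equation (3.5) follows from

$$e_d^T\Sigma\tau\Sigma e_s=2n_dy(1+4xz),\qquad e_u^T\Sigma\tau\Sigma e_s=-2n_uy(1-4xz).$$

**The vertex (6.3).** A doubly charged fluctuation has $\Sigma_{++}=i\varphi$ and $\Sigma_{--}=i\varphi^*$. The canonical field is $\eta_5^{++}=f\varphi/\sqrt8$. With $T^+=e_+e_u^T+e_de_-^T$, the kinetic term contains

$$\frac{g^2f^2}{16}\,W^+_\mu W^{+\mu}\;\mathrm{Tr}\big[T^+\Sigma\,T^{+T}\Sigma^\dagger\big].$$

The trace equals $-i\varphi^*(\Sigma_{uu}-\Sigma_{dd})=-4i\varphi^*xz$, which gives (6.3).
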